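\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newenvironment{xpl}{\par\medskip\noindent{\bf Example}\ }{\hfill $\Box$\par\medskip}
\newenvironment{proof}{\par\medskip{\bf Proof.}}{\hfill \rule{.5em}{1em}\par\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\begin{document}
\sloppy
\title{Polarized 4-Manifolds, Ruled Surfaces,\\ and Two Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By completing a square, we reprove LeBrun's sharp $L^2$ estimate for the
scalar curvature of a polarized 4-manifold, including the case of equality.
The same identity computes the Seiberg-Witten invariant of a K\"ahler metric
of constant negative scalar curvature, and so shows that such a metric is a
minimizer. A second identity shows, without gauge theory, that a K\"ahler
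metric of constant scalar curvature, of any sign, on a minimal ruled surface
of genus $\geq 2$ is locally symmetric.
\end{abstract}

\section{Introduction}

Calabi \cite{cal} proposed to single out a preferred metric in a K\"ahler
class by minimizing $\int s^2\,d\mu$, where $s$ is the scalar curvature.
A metric with $s$ constant, if the class has one, is always a minimizer.
In 1995, LeBrun \cite{lpm} found that on a complex surface much more is true
when the constant is negative: the metric then minimizes among all Riemannian
metrics which induce the same splitting $H^2=H^+\oplus H^-$. His main theorem
is the estimate $\int s^2\,d\mu\geq 32\pi^2(c_1^+)^2$, valid when a
Seiberg-Witten invariant is non-zero, together with its case of equality.
A separate computation of the invariant then gives the minimizing property.
By using both orientations of a sphere bundle, he deduced that such metrics on
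minimal ruled surfaces are locally symmetric.

In this note, these results are obtained from two identities. The first is a
form of Witten's energy identity \cite{witten}, and writes the difference of
the two sides of LeBrun's estimate as a sum of three squares. The main theorem
can be read off from it. For that theorem taken alone the saving is modest,
since the known proof is short and starts from the same Weitzenb\"ock formula;
but the identity also replaces the separate analysis previously used to
compute the invariant. The second identity comes from the Bochner formula for
the projection of a ruled surface to its base. When the base has genus
$\geq 2$, it proves local symmetry directly, using neither gauge theory nor the
uniqueness of extremal metrics. This last argument appears to be new.

\section{Polarizations}

Throughout, $M$ is a smooth, compact, connected, oriented 4-manifold.
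We write $(\ ,\ )$ and $\|\ \|$ for $L^2$ inner products and norms, and a dot
for the intersection pairing. The terminology is that of \cite{lpm}.

\begin{defn}
A subspace $H^+\subset H^2(M,\R)$ is a {\em polarization} if it is maximal
among the positive-definite subspaces for the intersection pairing. A metric
$g$ is {\em adapted} to $H^+$ if $H^+$ is the space $H^+(g)$ of classes of
closed $g$-self-dual 2-forms.
\end{defn}

The projection of a class $\alpha$ to $H^+$, orthogonal with respect to the
intersection pairing, is denoted by $\alpha^+$. For an adapted metric, it is
represented by the self-dual part of the harmonic form in $\alpha$.

\begin{xpl}
Let $g$ be a K\"ahler metric on $M$, with K\"ahler form $\omega$ and Ricci form
$\rho$. Then $|\omega|^2=2$, $[\rho]=2\pi c_1$ and $\rho^+=s\omega/4$.
If $s$ is constant, $\rho^+$ is closed, and hence so is
$\star\rho=2\rho^+-\rho$. Thus $\rho$ is harmonic, $s\omega/4$ is the harmonic
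form in $2\pi c_1^+$, and
\begin{equation}\label{sat}
32\pi^2(c_1^+)^2=8\,\|s\omega/4\|^2=\int_M s^2\,d\mu .
\end{equation}
\end{xpl}

\section{Seiberg-Witten Theory}

We first recall some textbook material \cite{morgan}, normalized as in
\cite{lpm,convex}. Fix a metric $g$ and a spin$^c$ structure $c$ on $M$, with
spinor bundles $V_\pm$ and determinant line bundle $L$, and put $c_1=c_1(L)$.
A unitary connection $A$ on $L$ determines a closed real 2-form $\rho_A=iF_A$
in the class $2\pi c_1$, a connection $\nabla_A$ on $V_+$ with
$\nabla_{A+a}=\nabla_A+a/2$, and a Dirac operator $D_A$. Every section $\Phi$
of $V_+$ satisfies the Lichnerowicz-Weitzenb\"ock formula
\begin{equation}\label{wb}
\|D_A\Phi\|^2=\|\nabla_A\Phi\|^2+\frac14\int_M s|\Phi|^2\,d\mu
-2\bigl(\rho_A^+,\sigma(\Phi)\bigr).
\end{equation}
Here $\sigma:V_+\to\wedge^2_+$ is the natural quadratic map, scaled so that
$|\sigma(\Phi)|^2=|\Phi|^4/8$. On each fiber it is the cone on the Hopf map.
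Thus its level set through $\Phi\neq0$ is the circle $\{e^{i\theta}\Phi\}$,
and the kernel of its derivative there is $i\R\Phi$.

An almost-complex structure $J$ which induces $c$ is called
{\em $c$-compatible}, and $c$ is {\em of almost-complex type} if there is one.
If such a $J$ is $g$-orthogonal, with fundamental 2-form $\omega$, then $L$ is
its anti-canonical bundle, $V_+=\wedge^{0,0}\oplus\wedge^{0,2}$, and
$\sigma(1,0)=\omega/4$. Conversely, the stabilizer in ${\rm Spin}^c(4)$ of a
unit spinor maps isomorphically onto $U(2)\subset SO(4)$, so every unit section
of $V_+$ is the section $(1,0)$ for some orthogonal $c$-compatible $J$.

The Seiberg-Witten equations \cite{witten} are
\begin{equation}\label{sw}
D_A\Phi=0,\qquad \rho_A^++\sigma(\Phi)=0 .
\end{equation}
They are preserved by the gauge transformations
$(A,\Phi)\mapsto(A-2u^{-1}du,u\Phi)$, where $u:M\to S^1$. When $c$ is of
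almost-complex type, they have index zero modulo gauge. If also $c_1^+\neq0$,
a signed count of gauge classes of solutions, after a small perturbation,
defines the invariant $n_c(M,H^+)$, where $H^+=H^+(g)$. It does not change
along paths of metrics on which $c_1^+$ stays non-zero \cite{KM,morgan}.
It is $0$ if (\ref{sw}) has no solution. It is $\pm1$ if there is just one
gauge class of solutions and this is {\em non-degenerate}, meaning that every
solution of the linearized equations is tangent to the gauge orbit.

Now let $h$ be the harmonic form in the class $2\pi c_1^+$, and set
$$\delta(g)=\int_M s^2\,d\mu-32\pi^2(c_1^+)^2 .$$
The cancellation in the next lemma is Witten's \cite[\S3]{witten}, and the
square involving $s$ occurs in the analytic energy of Kronheimer and Mrowka
\cite[\S4.5]{KMbook}. We measure the curvature from $h$, which makes the
constant term exactly $\delta(g)$.

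\begin{lem}
Every pair $(A,\Phi)$ satisfies
\begin{multline}\label{id}
\delta(g)+8\|D_A\Phi\|^2+8\|\rho_A^++\sigma(\Phi)\|^2\\
=8\|\nabla_A\Phi\|^2+\bigl\|s+|\Phi|^2\bigr\|^2+8\|\rho_A^+-h\|^2 .
\end{multline}
\end{lem}
\begin{proof}
As $h$ is closed and self-dual,
$(\rho_A^+,h)=\int\rho_A\wedge h=4\pi^2(c_1^+)^2=\|h\|^2$.
Using this on the right and (\ref{wb}) on the left, both sides expand to
$$8\|\nabla_A\Phi\|^2+\int_M\bigl(s^2+2s|\Phi|^2+|\Phi|^4\bigr)\,d\mu
+8\|\rho_A^+\|^2-32\pi^2(c_1^+)^2 .$$
\end{proof}

LeBrun's main theorem \cite[Theorem 2]{lpm} follows at once.

\begin{thm}\label{est}
Let $H^+$ be a polarization of $M$, and let $c$ be a spin$^c$ structure of
almost-complex type with $c_1^+\neq0$ and $n_c(M,H^+)\neq0$. If $g$ is adapted
to $H^+$, then
$$\int_M s^2\,d\mu\geq32\pi^2(c_1^+)^2 .$$
The two sides agree precisely when $s$ is a negative constant and $g$ is
K\"ahler for some $c$-compatible complex structure.
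\end{thm}
\begin{proof}
Since $n_c\neq0$, there is a solution of (\ref{sw}). For it, (\ref{id}) reads
$$\delta(g)=8\|\nabla_A\Phi\|^2+\bigl\|s+|\Phi|^2\bigr\|^2
+8\|\sigma(\Phi)+h\|^2\geq0 .$$
If $\delta(g)=0$, then $\Phi$ is parallel, and it is non-zero because
$\sigma(\Phi)=-h\neq0$. So $s=-|\Phi|^2$ is a negative constant. The
$c$-compatible structure defined by $\Phi/|\Phi|$ has the parallel fundamental
form $4\sigma(\Phi)/|\Phi|^2$, and is therefore K\"ahler. The converse is
(\ref{sat}).
\end{proof}

The proof in \cite{lpm}, like its later versions
\cite[Proposition 3.2]{convex}, \cite{survey}, goes through three successive
inequalities. One discards the gradient term, applies the Cauchy-Schwarz
inequality, and compares $F_A$ with its harmonic representative by means of the
Chern-Weil formula; the equality case is then traced back through the chain.
Here nothing is discarded. Moreover, (\ref{id}) holds for pairs which are not
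solutions, and for this reason it also verifies the hypothesis of the theorem.

\begin{thm}\label{non}
If $(M,J,g)$ is K\"ahler, with $s$ a negative constant, and $c$ is induced
by $J$, then $c_1^+\neq 0$ and $n_c(M,H^+(g))=\pm1$.
\end{thm}
\begin{proof}
By the Example, $h=s\omega/4\neq0$ and $\delta(g)=0$. The Chern connection
$A_0$ and the parallel spinor $\Phi_0=(\sqrt{-s},0)$ solve (\ref{sw}).
By (\ref{id}), any solution has $\nabla_A\Phi=0$ and
$\sigma(\Phi)=-h=\sigma(\Phi_0)$. The second condition lets us arrange
$\Phi=\Phi_0$ by a gauge transformation, and the first then forces $A=A_0$.

Next, let $(a,\phi)$ solve the linearized equations at $(A_0,\Phi_0)$. For the
pair $(A_0+ta,\Phi_0+t\phi)$, the left side of (\ref{id}) is $O(t^4)$. So is
each term on the right, whence
$$\nabla_{A_0}\phi+\tfrac12\,a\otimes\Phi_0=0,\qquad d^+a=0 .$$
The linearized curvature equation now says that $d\sigma_{\Phi_0}(\phi)=0$.
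Hence $\phi=iv\Phi_0$ for a real function $v$, and so $a=-2i\,dv$. Thus
$(a,\phi)$ is tangent to the gauge orbit, and the unique solution is
non-degenerate.
\end{proof}

This is the case of the non-vanishing theorem for K\"ahler surfaces
\cite{FM,leb2,witten} which is used in \cite{lpm}. Its direct proof in
\cite{leb} combines the maximum principle, a comparison with the Ricci form,
a holonomy argument, and a calculation of the linearized operator in the
Dolbeault complex.

\begin{cor}
A K\"ahler metric $g_0$ on $M$ whose scalar curvature is a negative constant
minimizes $\int s^2\,d\mu$ among all Riemannian metrics $g$ with
$H^+(g)=H^+(g_0)$.
\end{cor}
\begin{proof}
By Theorem \ref{non}, the bound of Theorem \ref{est} applies to every such $g$.
By (\ref{sat}), $g_0$ attains it.
\end{proof}

\section{Ruled Surfaces}

Consider a K\"ahler metric of constant scalar curvature on a minimal ruled
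surface of genus $\geq2$. Its local symmetry is due to Burns and de Bartolomeis
\cite{bb} when $s=0$. LeBrun \cite{lpm} treated $s<0$ by using a fiberwise
antipodal map to carry the Seiberg-Witten invariant over to the opposite
orientation. The case $s>0$ was settled by Apostolov and T{\o}nnesen-Friedman
\cite{atf}; see also \cite{acgt}. Their method works for all signs, but depends
on Fujiki's deformation theory \cite{fujiki} and on the deep uniqueness theorem
for extremal metrics.

We will instead show that the projection to the base is totally geodesic. The
tool is the Bochner formula of Eells and Sampson \cite{es}, known for
holomorphic maps as the Chern-Lu formula \cite{lu}. For a harmonic map $f$ from
$(M,g)$ to a surface of curvature $-1$, it gives
\begin{equation}\label{es}
\int_M\Bigl(|\nabla df|^2+\sum_i\langle df({\rm Ric}\,e_i),df(e_i)\rangle
+\sum_{i,j}|df(e_i)\wedge df(e_j)|^2\Bigr)d\mu=0,
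\end{equation}
where $\{e_i\}$ is an orthonormal frame. Sha \cite{sha} has applied the Bochner
formula to a ruling in order to prove a systolic inequality. The fact that
$b_+=b_-=1$ is exploited in \cite{lpm}, and is combined with the harmonicity of
$\rho$ in \cite{tf}. The point here is that, when $\rho$ is harmonic, the Ricci
term of (\ref{es}) can be evaluated in cohomology.

\begin{thm}\label{split}
Let $(M,J,g)$ be a compact K\"ahler surface with $b_+=b_-=1$ and $b_1\geq4$.
If $s$ is constant, the universal cover of $(M,g)$ is the Riemannian product of
a round 2-sphere and a rescaled hyperbolic plane.
\end{thm}
\begin{proof}
Write $b_1=2\gamma$, so that $c_1^2=2\chi+3\tau=-8(\gamma-1)<0$.
There is a non-constant holomorphic map $f:M\to C$ to a curve of genus
$\gamma$. If $(M,J)$ is given as a ruled surface, this is the ruling. In
general one argues classically, as in \cite[Chapter V]{beau}. Since
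$b_+=1+2h^{2,0}$, any two holomorphic 1-forms have zero wedge product. The
image of the Albanese map is therefore a curve, and we lift the map to the
normalization $C$ of this curve. On holomorphic 1-forms, $f^*$ is injective
because $f$ is onto, and surjective because all such forms on $M$ come from the
Albanese torus. So $C$ has genus $\gamma$.

Give $C$ its metric of curvature $-1$, and let $\eta$ be the pull-back of its
area form. As a holomorphic map of K\"ahler manifolds, $f$ is harmonic. At any
point, choose an orthonormal frame $e_1$, $e_2=Je_1$, $e_3$, $e_4=Je_3$ with
$e_3,e_4\in\ker df$, and put $\lambda=|df(e_1)|^2$. Then
$\eta=\lambda\,e^1\wedge e^2$. The two sums in (\ref{es}) are
$2\lambda\rho(e_1,e_2)=2\langle\rho,\eta\rangle$ and $2\lambda^2=2|\eta|^2$,
so that
\begin{equation}\label{boch}
\tfrac12\|\nabla df\|^2+(\rho,\eta)+\|\eta\|^2=0 .
\end{equation}

We now compute the middle term. By Gauss-Bonnet, $[\eta]=4\pi(\gamma-1)F$,
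where $F$ is the pull-back of the positive generator of $H^2(C,\Z)$. Since
$F^2=0$ and $c_1\equiv w_2 \bmod 2$, we have $c_1\cdot F=2k$ for an integer
$k$. The harmonic part $\eta_0$ of $\eta$ has self-intersection zero, and it is
non-zero because $\int\eta\wedge\omega>0$. Let $\epsilon_\pm$ be self-dual and
anti-self-dual harmonic forms of unit $L^2$ norm. They span the harmonic
2-forms, among which is $\rho$. After a choice of their signs, we thus have
$$\eta_0=t(\epsilon_++\epsilon_-),\qquad\rho=x\epsilon_++y\epsilon_- ,$$
for constants $x$, $y$ and $t>0$. Taking intersection numbers gives
$$x^2-y^2=-32\pi^2(\gamma-1),\qquad t(x-y)=16\pi^2(\gamma-1)k .$$
Hence $k\neq0$ and $x+y=-2t/k$, so that
$$(\rho,\eta)=(\rho,\eta_0)=t(x+y)=-\|\eta_0\|^2/k .$$
Equation (\ref{boch}) therefore becomes
$$\tfrac12\|\nabla df\|^2+\|\eta-\eta_0\|^2
+\Bigl(1-\frac1k\Bigr)\|\eta_0\|^2=0 .$$
As $k$ is a non-zero integer, no term is negative. Thus $\nabla df=0$.

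It follows that $\ker df$ is a parallel field of complex lines. By de Rham's
theorem, the universal cover is a product of two complete, simply connected
Riemann surfaces. Their Gauss curvatures $K_1$ and $K_2$ depend on different
variables and add up to $s/2$, so both are constant. Finally,
$\rho\wedge\rho=2K_1K_2\,d\mu$ and $c_1^2<0$, so $K_1$ and $K_2$ have opposite
signs.
\end{proof}

LeBrun's statement \cite[Theorem 3]{lpm} allows a base of any genus, and does
not assume that the complex structure is ruled. In genus $0$ and $1$ it is a
non-existence result, which we obtain from Theorem \ref{non} by the standard
argument of \cite{FM,leb2,witten}.

\begin{cor}
Let $M$ be an oriented $S^2$-bundle over a compact oriented surface. If a
metric $g$ on $M$ is K\"ahler for some complex structure, and $s$ is a negative
constant, then $(M,g)$ is covered by the product of a round 2-sphere and a
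rescaled hyperbolic plane.
\end{cor}
\begin{proof}
Let $\gamma$ be the genus of the base. The Gysin sequence gives $b_1=2\gamma$
and $b_2=2$. The fiber is a non-zero class of square zero, so $b_+=b_-=1$.
By Theorem \ref{split}, it is enough to exclude $\gamma\leq1$.

In that case $c_1^2=8(1-\gamma)\geq0$, while $c_1\neq0$ in real cohomology by
(\ref{sat}). So $c_1$ lies in no negative-definite subspace, and $c_1^+\neq0$
for every metric. The invariant is therefore the same for all metrics, and is
$\pm1$ by Theorem \ref{non}. Every metric thus admits a solution of (\ref{sw}),
with $\Phi\not\equiv0$ since $c_1^+\neq0$. For such a solution, (\ref{wb})
gives
$$\int_M s|\Phi|^2\,d\mu=-4\|\nabla_A\Phi\|^2-8\|\sigma(\Phi)\|^2<0 .$$
But the structure group of the bundle reduces to $SO(3)$ \cite{smale}, and a
connection metric with small enough round fibers has $s>0$
\cite[9.70]{besse}. This is a contradiction.
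\end{proof}

The passage in \cite{lpm} from local symmetry of ${\mathbb P}(E)$ to
polystability of $E$, by way of the Narasimhan-Seshadri theorem, is unaffected,
and we do not repeat it.

\begin{thebibliography}{99}

\bibitem{acgt} V. Apostolov, D. Calderbank, P. Gauduchon and
C. T{\o}nnesen-Friedman, Extremal K\"ahler metrics on projective bundles over a
curve, {\em Adv. Math.} 227 (2011) 2385--2424.

\bibitem{atf} V. Apostolov and C. T{\o}nnesen-Friedman, A remark on K\"ahler
metrics of constant scalar curvature on ruled complex surfaces,
{\em Bull. London Math. Soc.} 38 (2006) 494--500.

\bibitem{beau} A. Beauville, {\em Complex Algebraic Surfaces}, 2nd ed.,
Cambridge Univ. Press, 1996.

\bibitem{besse} A. Besse, {\em Einstein Manifolds}, Springer, 1987.

\bibitem{bb} D. Burns and P. de Bartolomeis, Stability of vector bundles and
extremal metrics, {\em Invent. Math.} 92 (1988) 403--407.

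\bibitem{cal} E. Calabi, Extremal K\"ahler metrics, in {\em Seminar on
Differential Geometry}, Princeton Univ. Press, 1982, 259--290.

\bibitem{es} J. Eells and J. Sampson, Harmonic mappings of Riemannian
manifolds, {\em Amer. J. Math.} 86 (1964) 109--160.

\bibitem{FM} R. Friedman and J. Morgan, Algebraic surfaces and Seiberg-Witten
invariants, {\em J. Algebraic Geom.} 6 (1997) 445--479.

\bibitem{fujiki} A. Fujiki, Remarks on extremal K\"ahler metrics on ruled
manifolds, {\em Nagoya Math. J.} 126 (1992) 89--101.

\bibitem{KM} P. Kronheimer and T. Mrowka, The genus of embedded surfaces in the
projective plane, {\em Math. Res. Lett.} 1 (1994) 797--808.

\bibitem{KMbook} P. Kronheimer and T. Mrowka, {\em Monopoles and
Three-Manifolds}, Cambridge Univ. Press, 2007.

\bibitem{leb} C. LeBrun, Einstein metrics and Mostow rigidity,
{\em Math. Res. Lett.} 2 (1995) 1--8.

\bibitem{leb2} C. LeBrun, On the scalar curvature of complex surfaces,
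{\em Geom. Funct. Anal.} 5 (1995) 619--628.

\bibitem{lpm} C. LeBrun, Polarized 4-manifolds, extremal K\"ahler metrics, and
Seiberg-Witten theory, {\em Math. Res. Lett.} 2 (1995) 653--662;
arXiv:dg-ga/9506002.

\bibitem{convex} C. LeBrun, Four-manifolds, curvature bounds, and convex
geometry, arXiv:math/0611450.

\bibitem{survey} C. LeBrun, On the scalar curvature of 4-manifolds,
arXiv:2105.10785.

\bibitem{lu} Y.-C. Lu, Holomorphic mappings of complex manifolds,
{\em J. Differential Geom.} 2 (1968) 299--312.

\bibitem{morgan} J. Morgan, {\em The Seiberg-Witten Equations and Applications
to the Topology of Smooth Four-Manifolds}, Princeton Univ. Press, 1996.

\bibitem{sha} Z. Sha, The 2-systole on compact K\"ahler surfaces with positive
scalar curvature, arXiv:2601.02901.

\bibitem{smale} S. Smale, Diffeomorphisms of the 2-sphere,
{\em Proc. Amer. Math. Soc.} 10 (1959) 621--626.

\bibitem{tf} C. T{\o}nnesen-Friedman, K\"ahler Yamabe minimizers on minimal
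ruled surfaces, arXiv:math/9812070.

\bibitem{witten} E. Witten, Monopoles and four-manifolds,
{\em Math. Res. Lett.} 1 (1994) 769--796.

\end{thebibliography}
\end{document}
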